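# A short proof of the Bertoin–Miermont limit theorem for parking caravans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Miermont proved that, near saturation, the block sizes in Knuth's parking problem for caravans converge to a time-changed eternal additive coalescent, encoded by a Brownian bridge or a stable loop. We derive their theorem from the law of large numbers and the classical convergence theorem for Lévy processes. The proof uses no theory of processes with exchangeable increments, no renewal theory and no imported properties of excursions.

## 1. Introduction

### The model

Let $\ell,\ell_1,\ell_2,\dots$ be i.i.d. positive random variables with mean $\mu$. Assume one of the following, and define $\kappa$ accordingly.

* $\alpha=2$: $\ \mu_2=\mathbb E\ell^2<\infty$, and $\kappa=(\mu_2/\mu)^{1/2}$.
* $1<\alpha<2$: $\ \mathbb P(\ell>x)\sim cx^{-\alpha}$ as $x\to\infty$, with $0<c<\infty$, and $\kappa=\Big(\dfrac{c\,\Gamma(2-\alpha)}{(\alpha-1)\mu}\Big)^{1/\alpha}$.

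Let $U_1,U_2,\dots$ be i.i.d. uniform on $(0,1)$ and independent of the $\ell_i$. For $\varepsilon>0$ put
$$L=1/\varepsilon,\qquad a=L^{1/\alpha},\qquad T=\min\{k:\ell_1+\dots+\ell_k\ge L\}.$$

Caravan $i\le T$ is a drop of paint of size $\varepsilon\ell_i$ that falls at $U_i$ on the circle $\mathbb R/\mathbb Z$. The last caravan is truncated so that the sizes sum to $1$. Each drop in turn is brushed in the positive direction, and a drop of size $p$ covers the first $p$ units of free length that it meets.

The *blocks* are the components of the covered set, which we take to be closed so that touching arcs merge. For $t\ge0$, let $X^\varepsilon(t)$ be the sequence of block lengths after $(T-\lfloor ta\rfloor)^+$ caravans. Sequences of lengths are always ranked in decreasing order, padded with zeros, and compared in the uniform distance.

### The limit

Let $\sigma$ be standard Brownian motion if $\alpha=2$. If $\alpha<2$, let it be the spectrally positive stable process with $\mathbb Ee^{-\lambda\sigma(x)}=e^{x\lambda^\alpha}$ for $\lambda\ge0$. The Brownian bridge, or the *stable loop*, is
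$$B(x)=\sigma(x)-x\sigma(1),\qquad 0\le x\le1,$$
which we extend periodically. Let $V\in[0,1)$ be the location of its minimum. For $s\ge0$, let $F(s)$ be the sequence of lengths of the constancy intervals of
$$x\longmapsto \inf_{0\le y\le x}\big(B(V+y)-B(V)-sy\big),\qquad 0\le x\le 1. \tag{1}$$
Finally, set $C^{(\alpha)}(t)=F(e^{-t})$ for $t\in\mathbb R$.

**Theorem** (Bertoin and Miermont [5, Theorem 1]). *As $\varepsilon\downarrow0$, the finite-dimensional distributions of $(X^\varepsilon(t))_{t\ge0}$ converge to those of $X(t)=F(\mu t/\kappa)$. The process*
$$X(e^{-t})=C^{(\alpha)}(t+\log\kappa-\log\mu),\qquad t\in\mathbb R,$$
*is an eternal additive coalescent.*

### Previous work

Chassaing and Louchard [6] treated unit cars in a discrete parking lot. Bertoin [3, 4] showed that construction (1) gives eternal additive coalescents, and [5] takes this as background. Bansaye [2] studied Poisson arrivals on the line, using Lévy processes and the Hausdorff topology on free sets. Marckert and Varin [9] showed that many other dispersion rules give the same block laws as caravans.

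The only proof of the full theorem that I know is the original one. It encodes the blocks by a bridge, and then uses:

1. Kallenberg's convergence criterion for processes with exchangeable increments, verified through convergence of random measures and a series representation of the stable loop;
2. the renewal theorem and a time reversal of the stopped sequence, to control the last caravans;
3. convergence of the bridges after a cyclic shift to their random minima;
4. Lemmas 4 and 7 of [4], to pass from paths to lengths of constancy intervals.

### What is new

The contribution is a proof that needs none of these four ingredients. It rests on two observations.

* **Start from an independent Poisson number of caravans.** The encoding path is then exactly a Lévy process. Adding or removing $O(a)$ caravans only tilts it, by the law of large numbers. This one estimate locates $T$ and produces both the term $-x\sigma(1)$ and the drift in (1).
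* **The slope $\sigma(1)$ breaks ties.** Block lengths depend continuously on the path provided that its infima over separated intervals differ. Given $\sigma$ on a proper subinterval of $[0,1]$, two such infima agree for at most one value of $\sigma(1)$, and that value has probability zero.

Sections 2–4 replace the whole proof in [5]. Apart from the strong law and Lévy's continuity theorem, they use one textbook result. Throughout, $\|f\|=\sup_{[0,1]}|f|$.

**Skorokhod's theorem** ([10]; in this form [8, Theorem 15.17]). *If $Y_n$ and $Y_\infty$ are Lévy processes and $Y_n(1)\to Y_\infty(1)$ in law, then they can be realised on one probability space so that $\|Y_n-Y_\infty\|\to0$ in probability.*

Section 5 reproves the background fact that $C^{(\alpha)}$ is an additive coalescent, so that no part of the theorem rests on [3, 4]. It also shows that the convergence holds in $\ell^1$. A reader who takes the same background for granted as [5] can stop after Section 4.

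Several of the devices used are old. The encoding by a running infimum is the workload formula of queueing theory, used in [5, 6] and, in two-sided form, in [2]. The drift comes from a law of large numbers in [5] too. Lemma 4 is in the spirit of the excursion lemmas of [1, 4]. Poissonisation and tie-breaking by a random tilt are standard techniques.

## 2. Blocks are the gaps of a path

A *path* is a càdlàg function $f:\mathbb R\to\mathbb R$ with $f(x+1)=f(x)+f(1)$ for all $x$. Every càdlàg function on $[0,1]$ vanishing at $0$ extends uniquely to a path. For paths, convergence in $\|\cdot\|$ implies locally uniform convergence on $\mathbb R$. Write $\iota(x)=x$.

For a path with $f(1)<0$, put
$$\underline f(x)=\inf_{u\le x}f(u)=\inf_{[x-1,x]}f .$$
Let $R(f)$ be the set of points having no neighbourhood on which $\underline f$ is constant. This set is closed. Since $\underline f(x+1)=\underline f(x)+f(1)$, it is also nonempty and periodic, so we may view it on the circle.

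The components of its complement in the circle are the *gaps* of $f$. Let $\Lambda(f)$ be the sequence of their lengths. Multiplying $f$ by a positive constant does not change $\Lambda(f)$.

Define paths by
$$W_k(x)=\sum_{i\le k}\ell_i\mathbf 1_{\{U_i\le x\}}\quad(0\le x\le1),\qquad f_k=\frac{W_k-L\iota}{a},\qquad g_s=B-s\iota .$$

**Lemma 1.** (a) *For $0\le k<T$, the block lengths after $k$ caravans are $\Lambda(f_k)$.*

(b) *For $s>0$, we have $F(s)=\Lambda(g_s)$.*

*Proof.* (a) Lift the configuration periodically to $\mathbb R$, and let $f=\varepsilon W_k-\iota$, a positive multiple of $f_k$. Let $H(x)\ge0$ be the total amount of paint brushed beyond $x$. It vanishes on the free set, which is open and nonempty.

Paint that enters or falls in $(x,y]$ either stays there or leaves through $y$. Hence
$$f(y)-f(x)=H(y)-H(x)-\big(\text{free length in }(x,y]\big).$$
So $f=H-J$, where $J$ is a suitable primitive of the indicator of the free set.

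For $u\le x$ we have $f(u)\ge-J(u)\ge-J(x)$. If $u$ tends through free points to the supremum of the free points in $(-\infty,x]$, then $f(u)=-J(u)\to-J(x)$. Thus $\underline f=-J$, and $R(f)$ is the closure of the free set.

(b) For $u\le V$ we have $g_s(u)\ge g_s(V)+s(V-u)$. Therefore $V\in R(g_s)$, and the function (1) equals $\underline{g_s}(V+x)-g_s(V)$. ∎

## 3. The limit of the path

Let $\varepsilon\to0$ along an arbitrary sequence. Let $N$ be Poisson with mean $L/\mu$, independent of the caravans, and put
$$Y=f_N .$$
On $[0,1]$, $Y$ is a compensated compound Poisson process. For purely imaginary $\lambda$,
$$\mathbb Ee^{-\lambda Y(1)}=e^{\psi(\lambda)},\qquad \psi(\lambda)=\frac{a^\alpha}{\mu}\,\mathbb E\big[e^{-\lambda\ell/a}-1+\lambda\ell/a\big].$$

If $\alpha=2$, dominated convergence gives $\psi(\lambda)\to\kappa^2\lambda^2/2$. If $\alpha<2$, then $a^\alpha\mathbb P(\ell>ay)$ tends to $cy^{-\alpha}$ and is bounded by a constant times $y^{-\alpha}$. Hence
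$$\psi(\lambda)=\frac1\mu\int_0^\infty\lambda(1-e^{-\lambda y})\,a^\alpha\mathbb P(\ell>ay)\,dy\ \longrightarrow\ \frac c\mu\int_0^\infty\lambda(1-e^{-\lambda y})\,y^{-\alpha}dy=\kappa^\alpha\lambda^\alpha ,$$
with the principal branch of $\lambda^\alpha$.

In both cases $Y(1)\to\kappa\sigma(1)$ in law. By Skorokhod's theorem we may assume that
$$\|Y-\kappa\sigma\|\to0\quad\text{in probability}. \tag{2}$$
For each $\varepsilon$, we put $N$ and the caravans on the same space by sampling them from their conditional law given $Y$.

**Lemma 2.** *For each $t>0$, $\ \|f_{T-\lfloor ta\rfloor}-(\kappa B-\mu t\iota)\|\to0$ in probability.*

*Proof.* The strong law at rational points, together with monotonicity, gives $\|W_j/j-\mu\iota\|\to0$ a.s. Hence
$$M_n:=\max_{j\le n}\|W_j-j\mu\iota\|=o(n)\quad\text{a.s.}$$
Given $N$, the caravans read forwards from $N+1$, or backwards from $N$, are i.i.d. with their original law. So for all $K,\eta>0$,
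$$\mathbb P\Big(\max_{k\ge0,\ |k-N|\le Ka}\|W_k-W_N-(k-N)\mu\iota\|>\eta a\Big)\le2\,\mathbb P\big(M_{\lfloor Ka\rfloor}>\eta a\big)\to0 .$$
Consequently, for *any* random integers $k=k(\varepsilon)$ such that $(k-N)/a$ is tight,
$$f_k=Y+\mu\,\frac{k-N}{a}\,\iota+o_{\mathbb P}(1)\quad\text{in the norm }\|\cdot\|. \tag{3}$$
Such indices are positive with probability tending to $1$, because $N/a\to\infty$ in probability.

The sequence $f_k(1)$ increases with $k$, and $T$ is the first index at which it is nonnegative. Fix $\delta>0$. Since $Y(1)$ is tight, (3) applies to
$$k_\pm=\lfloor N-aY(1)/\mu\pm\delta a\rfloor$$
and gives $f_{k_\pm}(1)\to\pm\mu\delta$ in probability. Thus $k_-<T\le k_+$ with probability tending to $1$. As $\delta$ is arbitrary,
$$\mu\,\frac{T-N}{a}=-Y(1)+o_{\mathbb P}(1).$$

Now apply (3) to $k=T-\lfloor ta\rfloor$:
$$f_{T-\lfloor ta\rfloor}=Y-Y(1)\iota-\mu t\iota+o_{\mathbb P}(1).$$
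The lemma follows from (2). ∎

## 4. The limit of the gaps

Say that a path $f$ has *no ties* if
$$\inf_{[v,w]}f\ne\inf_{[x,y]}f\qquad\text{for all rationals }\ v<w<x<y<v+1 .$$

**Lemma 3.** *For each $s>0$, almost surely $g_s$ has no ties.*

*Proof.* Fix $v,w,x,y$. Cutting $\sigma|_{[0,1]}$ at a fixed point and exchanging the two pieces preserves both its law and its final value. So $g_s(v+\cdot)-g_s(v)$ has the law of $g_s$, and we may assume $v=0$ and $y<1$.

A tie then means that $D(s+\sigma(1))=0$, where
$$D(\theta)=\inf_{u\in[0,w]}\big(\sigma(u)-\theta u\big)-\inf_{u\in[x,y]}\big(\sigma(u)-\theta u\big).$$
For $h>0$ we have $D(\theta+h)-D(\theta)\ge h(x-w)>0$, so $D$ has at most one zero.

The function $D$ is determined by $\sigma|_{[0,y]}$. Given $\sigma|_{[0,y]}$, the variable $\sigma(1)$ has a density, because the independent Gaussian or stable increment $\sigma(1)-\sigma(y)$ has one. So a tie has probability zero. ∎

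**Lemma 4.** *Let $f$ be a path with $f(1)<0$ and no ties. If $\varphi_n$ are paths with $\|\varphi_n-f\|\to0$, then $\Lambda(\varphi_n)\to\Lambda(f)$.*

*Proof.* For large $n$ we have $\varphi_n(1)<0$, and $\underline{\varphi_n}\to\underline f$ pointwise. Write $R=R(f)$ and $R_n=R(\varphi_n)$.

*An open interval that meets $R$ meets $R_n$ for all large $n$.* Indeed, $\underline f$ takes two different values on it, so eventually $\underline{\varphi_n}$ does too.

*Each $z\notin R$ has a neighbourhood that misses $R_n$ for all large $n$.* Let $r$ be the last point of $R$ before $z$. By periodicity, $z<r+1$. Choose rationals with
$$v<r<w<x<z<y<v+1\qquad\text{and}\qquad (r,y]\cap R=\varnothing .$$
Then $\underline f(v)>\underline f(w)=\underline f(y)$, so
$$\inf_{[v,w]}f=\underline f(y)\le\inf_{[x,y]}f .$$
Since $f$ has no ties, the inequality is strict. Hence $\inf_{[v,w]}\varphi_n<\inf_{[x,y]}\varphi_n$ for large $n$, and then $\underline{\varphi_n}$ is constant on $[x,y]$.

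Fix $\delta>0$. By compactness of the circle, these two facts show that $R_n$ and $R$ are eventually within Hausdorff distance $\delta$. Remove $\delta$ from both ends of each gap of $f$ longer than $2\delta$. The remaining open arcs miss $R_n$. They lie in distinct gaps of $\varphi_n$, because $R_n$ has a point within $\delta$ of each original endpoint.

Thus the $j$-th largest lengths satisfy $\Lambda_j(\varphi_n)\ge\Lambda_j(f)-2\delta$ for every $j$. The same argument applies with $f$ and $\varphi_n$ exchanged. ∎

**Proof of the convergence in the Theorem.** For $t=0$, both $X^\varepsilon(0)$ and $F(0)$ equal $(1,0,\dots)$.

Let $t>0$. For small $\varepsilon$ we have $T-\lfloor ta\rfloor<T$, so the truncated caravan plays no role. By Lemma 1(a), with probability tending to $1$,
$$X^\varepsilon(t)=\Lambda(f_{T-\lfloor ta\rfloor}).$$
By Lemma 2, the path on the right converges in probability to $\kappa g_{\mu t/\kappa}$. By Lemma 3, this limit a.s. has no ties. Applying Lemma 4 along almost surely convergent subsequences, and then Lemma 1(b), we get
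$$X^\varepsilon(t)\to\Lambda(g_{\mu t/\kappa})=F(\mu t/\kappa)\quad\text{in probability}.$$
The coupling (2) does not depend on $t$, so the convergence holds jointly at any finite set of times. ∎

## 5. The limit is an additive coalescent

It remains to see that $C^{(\alpha)}$ is an eternal additive coalescent. This is the result that [5] quotes from [3, 4]. We prove it as in [4], by approximation from finitely many masses.

In the finite additive coalescent, each pair of clusters, with masses $p$ and $p'$, merges at rate $p+p'$. Let $\Delta$ be the space of ranked nonnegative sequences with sum $1$. The uniform and $\ell^1$ topologies agree on $\Delta$.

The infinite process is defined by the following result of Evans and Pitman [7]: *the finite transition kernels extend to a Markov semigroup $(P_h)$ on $\Delta$ that preserves bounded continuous functions.* An eternal additive coalescent is a Markov process indexed by $\mathbb R$ with this semigroup.

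**Lemma 5.** *For each $s>0$, almost surely $F(s)\in\Delta$.*

*Proof.* We must show that $R(g_s)$ is Lebesgue-null. By Fubini's theorem and the shift invariance noted in Lemma 3, it suffices to show that $1\notin R(g_s)$ a.s.

By scaling, the events $\{\sigma(1)-\sigma(1-1/n)>n^{-1/\alpha}\}$ all have the same positive probability. By Fatou's lemma and Kolmogorov's zero–one law, a.s. infinitely many of them occur. Since $\alpha>1$, this gives $g_s(1-1/n)<g_s(1)$ for some $n$. As $g_s$ is a.s. continuous at $1$, its running infimum is constant near $1$. ∎

By Scheffé's lemma, the convergence in the Theorem therefore also holds in $\ell^1$.

The next lemma is a continuous-time form of the finite construction in [4]. We prove it by comparing densities.

**Lemma 6.** *Let $p_1,\dots,p_n>0$ sum to $1$, and let $G(x)=\sum_ip_i\mathbf 1_{\{U_i\le x\}}$ on $[0,1]$. Then*
$$Z(r)=\rho^{-1}\Lambda(\rho G-\iota),\qquad \rho=1-e^{-r},\quad r>0,$$
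*is the additive coalescent started from the masses $p_i$.*

*Proof.* Write $p(A)=\sum_{i\in A}p_i$. Let $\rho$ increase from $0$ to $1$, and grow clusters as follows. A cluster $A$ occupies the arc of length $\rho p(A)$ starting at a point $U_A$. Initially the clusters are singletons, with $U_{\{i\}}=U_i$. When the arc of $A$ reaches the starting point of another cluster $A'$, they merge, and $U_{A\cup A'}=U_A$. List simultaneous mergers by any fixed rule. The arcs have total length $\rho$, so there are $n-1$ mergers, at times $0<\rho_1\le\dots\le\rho_{n-1}\le1$.

On each arc $[x,y]$, the path $f=\rho G-\iota$ satisfies $f\ge f(x-)=f(y)$. Indeed, this holds for singletons and is preserved both by increasing $\rho$ and by merging. Off the arcs, $f$ has slope $-1$ and no jumps. So the interiors of the arcs are the gaps of $f$, and $Z(r)$ lists the masses $p(A)$.

Fix a possible list of ordered mergers $(A_j,A_j')_{j<n}$. It determines the index $i$ of each starting point $U_i$. If this list occurs, then
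$$U_{A_j'}-U_{A_j}=\rho_j\,p(A_j)\pmod 1,\qquad 1\le j<n .$$
The left sides are differences of the $U_i$ along the edges of a fixed tree on $\{1,\dots,n\}$. Unconditionally, they are therefore i.i.d. uniform modulo $1$. So the joint law of the list and the times $(\rho_j)$ has density at most $\prod_jp(A_j)$.

Sum over the two orders of each pair, and substitute $\rho_j=1-e^{-r_j}$. The law of the history of unordered mergers then has density at most
$$\prod_{j<n}\big(p(A_j)+p(A_j')\big)\,e^{-r_j},\qquad 0<r_1<\dots<r_{n-1}.$$
This is exactly the density of the history of the additive coalescent. Its total jump rate with $k$ clusters is $k-1$, and $\sum_j(n-j)(r_j-r_{j-1})=\sum_jr_j$, where $r_0=0$. A probability measure that is bounded above by another probability measure equals it. ∎

**End of the proof of the Theorem.** Put $S=W_N(1)=L+aY(1)$. Conditionally on $N$ and the sizes, apply Lemma 6 with $G=W_N/S$. If $N=0$, take $Z\equiv(1,0,\dots)$.

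Fix $t\in\mathbb R$ and let $r=t+\log(L/a)$, so that $\rho=1-ae^{-t}/L\to1$. By (2),
$$\frac S{a\rho}\,(\rho G-\iota)=Y-Y(1)\iota-\frac S{L\rho}\,e^{-t}\iota\ \longrightarrow\ \kappa B-e^{-t}\iota$$
in probability. Lemmas 1(b), 3, 4 and 5 now give, in probability in $\Delta$,
$$Z^\varepsilon(t):=Z\big(t+\log(L/a)\big)\ \longrightarrow\ C^{(\alpha)}(t+\log\kappa).$$

Let $t_1<\dots<t_m$ and $h>0$, and let $\Phi$ and $\phi$ be bounded and continuous on $\Delta^m$ and $\Delta$. For small $\varepsilon$, Lemma 6 gives
$$\mathbb E\Big[\Phi\big(Z^\varepsilon(t_1),\dots,Z^\varepsilon(t_m)\big)\,\big(\phi(Z^\varepsilon(t_m+h))-P_h\phi(Z^\varepsilon(t_m))\big)\Big]=0 .$$
Since $P_h\phi$ is bounded and continuous, this identity passes to the limit. Hence $C^{(\alpha)}$, and each of its time shifts, is an eternal additive coalescent. ∎
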